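\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ab}{\overline{\alpha}}

\begin{document}

\title{The critical angle for self-intersections of dragon curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Dragon curve arises from a repeatedly folded strip of paper when every crease is opened to the same angle $\theta$. It is known to have no self-intersection if $\theta>98.195^\circ$. We prove that there is none for $95.9701^\circ\le\theta\le180^\circ$, at any order or in the limit, and that there is one for an angle greater than $95.97004^\circ$. The optimal constant is therefore $95.9700\ldots^\circ$. We also prove that the angles without self-intersection do not form an interval. Infinitely many windows of such angles, separated by windows of self-intersection, accumulate at $95.8995\ldots^\circ$.
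\end{abstract}

\section{Introduction}

Halve a strip of paper $k$ times, always folding to the same side, and open each crease to the angle $\theta$. Seen edge-on, the strip is a broken line with $2^k$ segments, the Dragon curve of order $k$ with unfolding angle $\theta$. For $\theta=90^\circ$ it is the Heighway Dragon, which touches itself at creases but never crosses itself (Davis--Knuth \cite{DK}).

Opening the creases a little further produces crossings. Knuth \cite{Knu} noticed them at $95^\circ$, and Albers \cite{Alb} proved that the curve of order $10$ crosses itself for $90^\circ<\theta<95.126^\circ$. Kamiya \cite{Kam} found infinitely many angles at which two creases coincide. Tabachnikov \cite{Tab} asked for the critical angle at which crossings begin; see also Allouche--Mend\`es France--Skordev \cite{AFS}. Akiyama--Kamiya--Wen \cite{AKW} proved that neither the broken lines nor their limit meet themselves if $\theta>99.3438^\circ$. For the broken lines, Albers--Guo--Guo \cite{AGG} lowered this bound to $98.195^\circ$, and conjectured that it can be lowered to $96.241^\circ$.

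Two questions remain. What is the optimal bound, and does it separate the angles with a self-intersection from those without one? We answer the first to four decimal places, and the second in the negative. We use the normalization of \cite{AKW}.

\begin{defn}
For $0\le\xi<\pi/3$ put $\theta=\pi-2\xi$ and
\[
\alpha=\frac{e^{-i\xi}}{2\cos\xi},\qquad q=\frac{\ab}{\alpha}=e^{2i\xi},\qquad r=|\alpha|^2,\qquad X=\frac1r=2-2\cos\theta .
\]
Let $f_1(z)=\alpha z$ and $f_2(z)=1-\ab z$. Define $\gamma_k:[0,1]\to{\bf C}$ by $\gamma_0(s)=s$ and
\[
\gamma_k(s)=\begin{cases}f_1(\gamma_{k-1}(2s))&(s\le1/2),\\ f_2(\gamma_{k-1}(2-2s))&(s\ge1/2),\end{cases}
\]
and let $\gamma_\infty$ be the uniform limit of the $\gamma_k$. Put $D_k=\gamma_k([0,1])$ for $0\le k\le\infty$. For finite $k$, $D_k$ is the Dragon curve of order $k$, and it is called self-intersective if $\gamma_k$ is not injective. The limit Dragon curve $D_\infty$ is the attractor of $\{f_1,f_2\}$.
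\end{defn}

The proofs in \cite{AKW} and \cite{AGG} enclose the curve in an invariant region whose two images meet in one point. We instead follow pairs of pieces of the curve to smaller scales. The following proposition shows that a single pair decides everything.

\begin{proposition}\label{key}
Let $0.43\le r\le0.454$, and put
\[
\tau=-q/\alpha,\qquad Y_k=D_k\cap(q^2D_k+\tau)\quad(0\le k\le\infty).
\]
\begin{enumerate}
\item[(i)] If $Y_k=\emptyset$ for all finite $k$, then no $D_k$ of finite order is self-intersective. If $Y_\infty=\emptyset$, then $D_\infty$ is a simple arc.
\item[(ii)] If $k$ is finite and $Y_k\ne\emptyset$, then $D_{k+3}$ is self-intersective.
\item[(iii)] If $\emptyset\ne Y_\infty\subset f_2(D_\infty)$, then $D_\infty$ is not a simple arc.
\end{enumerate}
\end{proposition}

Section \ref{half} gives half-planes containing the curves, and Section \ref{proofkey} proves Proposition \ref{key}. In Section \ref{renorm} we show that the intersection of $D_k$ with a translate of $q^2D_k$ is often similar to another intersection of the same kind, so that only a translation vector has to be followed. This gives our main result, which contains the conjectured bound of \cite{AGG}.

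\begin{theorem}\label{T1}
If $X\ge2.2080187$, and in particular if $95.9701^\circ\le\theta\le180^\circ$, then $D_\infty$ is a simple arc and no $D_k$ of finite order is self-intersective.
\end{theorem}

\begin{theorem}\label{T2}
If $X=2.208017$, that is, $\theta=95.97004\ldots^\circ$, then $D_\infty$ is not a simple arc and $D_k$ is self-intersective for every finite $k\ge44$.
\end{theorem}

Thus, both for the broken lines and for the limit curve, the supremum $\theta_c$ of the angles with a self-intersection satisfies
\[
95.97004^\circ<\theta_c<95.97010^\circ .
\]
We do not obtain a closed formula for either supremum. Below $\theta_c$, self-intersections disappear and reappear infinitely often.

\begin{theorem}\label{T3}
Let $X_*=2.205569\ldots$ be the real root of $X^3=2X^2+1$, and let $\theta_*=95.8995\ldots^\circ$ be the corresponding angle.
\begin{enumerate}
\item[(i)] For $\theta=\theta_*$, no $D_k$ of finite order is self-intersective, but $D_\infty$ is not a simple arc.
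\item[(ii)] Every one-sided neighbourhood of $\theta_*$ contains an open interval on which $D_\infty$ is a simple arc and no $D_k$ of finite order is self-intersective. It also contains an open interval on which $D_\infty$ is not a simple arc and $D_k$ is self-intersective for all large $k$.
\end{enumerate}
\end{theorem}

The point $z_0$ used below was introduced by Wen \cite{Wen}, who determined the convex hull of $D_\infty$. We prove directly the few supporting inequalities that we need. Forcing intersections by transversal paths, and producing infinitely many windows near a fixed point of a renormalization, are ideas used by Calegari--Koch--Walker \cite{CKW} for another family of pairs of similitudes. The only result on Dragon curves that we quote is \cite[Theorems 1 and 2]{AKW}: the conclusion of Theorem \ref{T1} holds for $0\le\xi<\xi_0\approx0.703858$. This covers $r<0.43$.

\section{Preliminaries}

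From now on $0.43\le r\le0.454$, and $\delta=1-r^2$. We have
\[
\alpha+\ab=1,\qquad \ab^2=\ab-r=rq,\qquad (1+q)\alpha=1,\qquad q+q^{-1}=X-2.
\]
For a word $w=w_1\cdots w_n$ on $\{1,2\}$ put $f_w=f_{w_1}\circ\cdots\circ f_{w_n}$. For example,
\begin{align*}
f_{12}(z)&=\alpha-rz,& f_{21}(z)&=1-rz,& f_{22}(z)&=\alpha+\ab^2z,\\
f_{221}(z)&=\alpha+r\ab z,& f_{222}(z)&=1-r-\ab^3z,& f_{2212}(z)&=\alpha+r\ab-r\ab^2z,\\
f_{2211}(z)&=\alpha+r^2z,& f_{1221}(z)&=\alpha-r+r^2z,& f_{22111}(z)&=\alpha+r^2\alpha z .
\end{align*}
The fixed point of $f_{2211}$ is $z_0=\alpha/\delta$.

For $k\ge n$ we call $f_w(D_{k-n})$ the \emph{piece $w$} of $D_k$, where $\infty-n=\infty$. It is the image under $\gamma_k$ of a dyadic interval $I_w$ of length $2^{-n}$. Write $K=D_\infty$ and $K_w=f_w(K)$. All vertices of all $D_k$ lie in $K$. Hence \emph{a linear inequality valid on $K_w$ is valid on the piece $w$ of every $D_k$}.

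For $j\in{\bf Z}$ define real numbers $u_j$ and real linear forms $\ell_j$ by
\[
u_j=\frac{\Im(\ab^j)}{\Im\ab},\qquad \ell_j(z)=\delta\,\frac{\Im(\ab^jz)}{\Im\ab}.
\]
Then $u_{j+1}=u_j-ru_{j-1}$ and $u_{-j}=-X^ju_j$, so that $u_0=0$, $u_1=u_2=1$ and
\[
u_3=1-r,\quad u_4=1-2r>0,\quad u_5=1-3r+r^2<0,\quad u_6=(1-r)(1-3r).
\]
We use the following identities throughout:
\begin{gather*}
\ell_{j+1}=\ell_j-r\ell_{j-1},\qquad \ell_j(1)=\delta u_j,\qquad \ell_j(z_0)=ru_{j-1},\\
\ell_j(\ab z)=\ell_{j+1}(z),\qquad \ell_j(\alpha z)=r\ell_{j-1}(z),\qquad \ell_j(qz)=X\ell_{j+2}(z).
\end{gather*}
In particular,
\begin{equation}\label{rec}
\ell_j\circ f_1=r\ell_{j-1},\qquad \ell_j\circ f_2=\delta u_j-\ell_{j+1}.
\end{equation}
Since $\ab^n=u_n\ab-ru_{n-1}$ and $\alpha^n=u_{n+1}-u_n\ab$, we also have
\begin{gather}
\ell_{j+5}=u_5\ell_{j+1}-ru_4\ell_j,\label{up}\\
r^n\ell_{j-n}=u_{n+1}\ell_j-u_n\ell_{j+1}.\label{down}
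\end{gather}
Both coefficients on the right are negative in \eqref{up}, and in \eqref{down} with $n=4$.

\section{Half-planes containing the Dragon curves}\label{half}

\begin{lemma}\label{support}
On $K$ we have $\ell_j\ge m_j$ and $\ell_j\le M_j$ for the following constants:
\begin{gather*}
m_j=-r^j\quad(-1\le j\le4),\qquad m_{-2}=Xu_6-\delta X^2,\\
m_6=\delta u_6-r^4u_3,\qquad m_7=\delta u_7-r^5u_3,\\
M_{-1}=-Xu_6,\quad M_0=r,\quad M_1=1,\quad M_2=\delta+r^3,\quad M_3=\delta u_3+r^4,\\
M_4=ru_3,\quad M_5=r^2u_3,\quad M_6=r^3u_3 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $H\ni0$ be the convex polygon defined by
\[
\ell_{-1}\ge-X,\qquad -1\le\ell_0\le r,\qquad -r\le\ell_1\le1,\qquad -r^2\le\ell_2\le1 .
\]
On $H$ we have
\begin{gather*}
r\ell_{-2}=(1-r)\ell_{-1}-\ell_1\ge-X,\qquad r\ell_{-1}=(1-r)\ell_0-\ell_2\le r,\\
\ell_3=(1-r)\ell_2-r^2\ell_0\in[-r^2,\,1-r+r^2].
\end{gather*}
By \eqref{rec}, these inequalities give $f_1(H)\cup f_2(H)\subset H$. Hence $K\subset H$, which proves the bounds $m_{-1},\dots,m_2,M_0,M_1$. Now \eqref{up} with $j=-1,0,1$ gives $M_4,M_5,M_6$.

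By \eqref{rec}, the forms $\ell_3$ and $\ell_4$ are bounded below on $K_2$ by
\[
\delta u_3-M_4>0\quad\text{and}\quad \delta u_4-M_5=1-2r-2r^2+3r^3>-r^4 .
\]
The last inequality holds because $1-2r-2r^2+3r^3+r^4$ is decreasing in our range and equals $0.0029\ldots$ at $r=0.454$. On $K_1$ we have $\ell_3\ge rm_2$ and then $\ell_4\ge rm_3$. This proves $m_3$ and $m_4$. In the same way,
\[
\ell_2\le\max\{rM_1,\,\delta-m_3\}=M_2,\qquad \ell_3\le\max\{rM_2,\,\delta u_3-m_4\}=M_3 .
\]
Finally, \eqref{up} with $j=1,2$ gives $m_6,m_7$, and \eqref{down} with $n=4$ and $j=2,3$ gives $m_{-2},M_{-1}$.
\end{proof}

\begin{lemma}\label{pieces}
Let $0.445\le r\le0.454$.
\begin{enumerate}
\item[(i)] $\ell_{-1}\ge m_{-1}+1/4$ on $K_1\cup K_{21}\cup K_{222}$, and on $D_k$ for $k\le2$.
\item[(ii)] $\ell_0\ge m_0+0.11$ on $K_w$ for all words $w\ne1221,2211$ of length $4$, and on $D_k$ for $k\le3$.
\item[(iii)] $\ell_4<M_4-0.109\,r^2$ on $K_1\cup K_{2212}$, and $\ell_4<M_4-0.3\,r^2$ on $K_{21}\cup K_{222}$.
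\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $K_1$ and $K_{21}$, the form $\ell_{-1}$ is bounded below by
\[
rm_{-2}=-\delta X-rM_{-1}=-X+(1-3r+3r^2)\ge-X+1/4 .
\]
On $K_{222}$ it is at least $-(1-r)\delta X-M_2=-X+r-r^3>-X+1/4$. The only omitted interval is $I_{221}=[1/2,5/8]$, so the three pieces contain all vertices of $D_k$ for $k\le2$.

(ii) By (i) and \eqref{rec}, $\ell_0\ge-1+r/4$ on $K_{11}\cup K_{121}\cup K_{1222}$. On $K_{21}$, $K_{222}$, $K_{2212}$, lower bounds for $\ell_0$ are respectively
\[
-r^2,\qquad -M_3>-0.5,\qquad -\delta+r\delta-rM_2=-1+r^2-r^4>-0.85 .
\]
The omitted intervals are $I_{1221}=[1/4,5/16]$ and $I_{2211}=[1/2,9/16]$. Hence the other pieces contain all vertices of $D_k$ for $k\le3$.

(iii) On $K_1$ and $K_{2212}$, upper bounds for $\ell_4$ are respectively
\[
rM_3=M_4-r^2\cdot r(1-r-r^2),\qquad r\delta(u_3+u_5)-rm_6=M_4-r^2\cdot(-\delta u_5).
\]
Here $r(1-r-r^2)>0.15$, while $-\delta u_5$ is increasing and equals $0.1098\ldots$ at $r=0.445$. On $K_{21}$ and $K_{222}$, upper bounds are
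\[
\delta u_4+r^5<0.11,\qquad (1-r)\delta u_4-m_7<0.17,
\]
whereas $M_4-0.3\,r^2>0.18$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{proofkey}

By Lemma \ref{support},
\begin{equation}\label{sep}
\ell_2\ge\delta-M_3=r-r^3-r^4>r^3\ \text{ on }K_2,\qquad \ell_2\le r^3\ \text{ on }(-qK)\cup K_{11}.
\end{equation}
Put $W_k=D_k\cap(-qD_k)$, so that $W_0=\{0\}$. For $k\ge1$, \eqref{sep} shows that $W_k$ lies in $f_1(D_{k-1})=\alpha D_{k-1}$. Since $-qf_2(z)=\alpha(q^2z+\tau)$, we obtain
\begin{equation}\label{W}
W_k=\alpha\,(W_{k-1}\cup Y_{k-1})\qquad(1\le k\le\infty).
\end{equation}
The pieces $11$ and $2$ are disjoint by \eqref{sep}. The pieces $12$ and $21$ are disjoint as well, because $\ell_0\le r-\delta$ on $K_{12}$, $\ell_0\ge-r^2$ on $K_{21}$, and $r-\delta<-r^2$. As $f_{22}(z)=f_{12}(-qz)$, it follows that
\begin{equation}\label{overlap}
f_1(D_k)\cap f_2(D_k)=f_{12}(W_{k-1})\qquad(1\le k\le\infty).
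\end{equation}

(i) If all $Y_k$ of finite order are empty, then \eqref{W} gives $W_k=\{0\}$ for all finite $k$. If $Y_\infty=\emptyset$, then the bounded set $W_\infty$ equals $\alpha W_\infty$, so it is $\{0\}$. Hence $f_1(D_k)\cap f_2(D_k)=\{\alpha\}$ for the orders in question, the case $k=0$ being clear.

The form $\ell_2$ shows that $0$ is not in the piece $2$ and that $1$ is not in the piece $1$. By the recursion for $\gamma_k$, we get $\gamma_k^{-1}(0)=\{0\}$, then $\gamma_k^{-1}(1)=\{1\}$, and then $\gamma_k^{-1}(\alpha)=\{1/2\}$ for $k\ge1$. Suppose that $\gamma_k(s)=\gamma_k(s')$ with $s\ne s'$. If $s$ and $s'$ lie in the same closed half of $[0,1]$, we obtain such a pair for $\gamma_{k-1}$ at twice the distance. Since $\gamma_0$ is injective, we may assume that $k\ge1$ and $s<1/2<s'$. Then $\gamma_k(s)=\alpha$, a contradiction.

(ii) We have $f_{222}(z)=f_{121}(q^2z+\tau)$. Thus $f_{121}(Y_k)$ is the intersection of the pieces $121$ and $222$ of $D_{k+3}$. Their parameter intervals $[3/8,1/2]$ and $[5/8,3/4]$ are disjoint.

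(iii) By \eqref{sep}, the non-empty compact sets $W_\infty\subset-qK$ and $Y_\infty\subset K_2$ are disjoint. By \eqref{W} and \eqref{overlap}, $K_1\cap K_2$ is disconnected. In a simple arc, however, two connected subsets always have connected intersection. \qed

\section{Renormalization of a pair of Dragon curves}\label{renorm}

\begin{defn}
For $T\in{\bf C}$ and $0\le k\le\infty$ put
\[
A=D_k-z_0,\qquad B=q^2(D_k-z_0)+T,\qquad Z_k(T)=A\cap B .
\]
The pieces of $A$ and $B$ are the images of those of $D_k$. We call $T$ \emph{free} if $Z_k(T)=\emptyset$ for all $0\le k\le\infty$.
\end{defn}

At the points of $A$ and $B$ corresponding to $z\in D_k$, the form $\ell_j$ takes the values
\begin{equation}\label{AB}
\ell_j(z)-ru_{j-1}\qquad\text{and}\qquad X^2\bigl(\ell_{j+4}(z)-ru_{j+3}\bigr)+\ell_j(T)
\end{equation}
respectively. With Lemma \ref{support} this gives
\begin{align}
\text{on }A:\quad&\ell_{-1}\ge0,\qquad \ell_0\ge0,\qquad \ell_2\ge-r-r^2,\label{onA}\\
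\text{on }B:\quad&\ell_{-1}\le\ell_{-1}(T)+X^2(M_3-r),\qquad \ell_0\le\ell_0(T),\label{onB}\\
&\ell_2\le\ell_2(T)+3-X-r^2,\qquad \ell_{-5}\ge\ell_{-5}(T).\notag
\end{align}
For $0.445\le r\le0.454$ we have
\begin{equation}\label{num}
4.851<X^2<5.05,\quad X^2(M_3-r)<0.2,\quad 3-X-r^2<0.592,\quad r+r^2<0.661 .
\end{equation}

\begin{lemma}\label{free}
$T$ is free if $\ell_0(T)<0$, or if $u_6\ell_0(T)-u_5\ell_1(T)>0$. When $r\ge0.445$, it is also free if $\ell_{-1}(T)\le-0.2$, or if $\ell_2(T)\le-1.26$.
\end{lemma}

\begin{proof}
By \eqref{down}, the second condition says that $\ell_{-5}(T)>0$, and on $A$ we have $r^4\ell_{-5}=u_5\ell_{-1}-u_4\ell_0\le0$. In each of the four cases, \eqref{onA}--\eqref{num} therefore separate $A$ from $B$.
\end{proof}

Let $v,w$ be words of length $n$ such that $f_v$ and $f_w$ have the same linear coefficient $\mu$, and put $d_w=f_w(z_0)-z_0$. For $k\ge n$, the intersection of the piece $v$ of $A$ with the piece $w$ of $B$ is
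\begin{equation}\label{sub}
\mu Z_{k-n}(T')+d_v,\qquad\text{where}\quad T'=(T+q^2d_w-d_v)/\mu .
\end{equation}
We need four instances:
\[
\begin{array}{c|c|c|l}
(v,w)&\mu&d_v&\qquad T'\\ \hline
(2211,2211)&r^2&0&\Phi_1(T)=X^2T\\
(1221,2211)&r^2&-r&\Phi_2(T)=X^2(T+r)\\
(221,221)&r\ab&r^2\ab/\delta&\Psi(T)=X^2\alpha T+(q^2-1)r/\delta\\
(22111,22111)&r^2\alpha&-r^3/\delta&R(T)=\bigl(T+(1-q^2)r^3/\delta\bigr)/(r^2\alpha)
\end{array}
\]
The set \eqref{sub} is always contained in $Z_k(T)$. We say that $T$ \emph{reduces to} $T'$ if $Z_k(T)$ is empty for $k<n$ and equals \eqref{sub} for $n\le k\le\infty$. In that case $T$ is free whenever $T'$ is.

\begin{lemma}\label{reduce}
Let $0.445\le r\le0.454$.
\begin{enumerate}
\item[(i)] If $\ell_0(T)\le0.109$ and $\ell_{-1}(T)\le0.75$, then $T$ reduces to $\Phi_1(T)$.
\item[(ii)] If $\ell_0(T)\le0.109$ and $\ell_2(T)\le-0.26$, then $T$ reduces to $\Phi_2(T)$.
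\item[(iii)] If $\ell_0(T)\le0.3$ and $\ell_{-1}(T)\le0$, then $T$ reduces to $\Psi(T)$.
\item[(iv)] $T$ reduces to $R(T)$ if it belongs to
\[
\Omega=\{T:\ \ell_0(T)\le0.109,\ \ \ell_{-1}(T)\le0.75,\ \ \ell_2(T)\le-0.162\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i), (ii) A point of $Z_k(T)$ satisfies $0\le\ell_0\le0.109$. By Lemma \ref{pieces} (ii), we have $k\ge4$, and the point lies in the piece $2211$ or $1221$ of $A$. By Lemma \ref{pieces} (iii) and \eqref{AB}, $\ell_0<0$ on the pieces $1,21,222,2212$ of $B$. Hence the point lies in the piece $2211$ of $B$, and only the first two rows of the table can contribute. In case (i),
\[
\ell_{-1}(\Phi_2(T))=X^2(\ell_{-1}(T)-\delta)\le1-X^2/4<-0.2,
\]
so $\Phi_2(T)$ is free. In case (ii), $\ell_2(\Phi_1(T))\le-0.26X^2<-1.26$, so $\Phi_1(T)$ is free.

(iii) On $B$ we have $\ell_{-1}<0.2$. By Lemma \ref{pieces} (i), $Z_k(T)$ is empty for $k\le2$, and otherwise lies in the piece $221$ of $A$. On the pieces $21$ and $222$ of $B$ we have $\ell_0<0$, by Lemma \ref{pieces} (iii). On the piece $1$ of $B$ we have $\ell_{-1}\le X^2(rM_2-r)<0$. By \eqref{onA}, these three pieces miss $A$.

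(iv) By (i), $T$ reduces to $S=X^2T$, and $\ell_0(S)<0.56$, $\ell_2(S)<-0.785$. Consider $A$ and $B$ for the translation $S$. It suffices to show that they are disjoint for $k=0$, and that for $k\ge1$ only their pieces $1$ can meet.

For $k=0$ we have $\ell_0=1$ on $A$ and $\ell_0<0.56$ on $B$. Let $k\ge1$. On the piece $2$ of $A$,
\[
\ell_2\ge\delta-M_3-r=-r^3-r^4>-0.137,
\]
while $\ell_2<0.592-0.785=-0.193$ on $B$. On the piece $2$ of $B$,
\[
\ell_2\le X^2(\delta u_6-m_7-ru_5)+\ell_2(S)=(-r-r^2)+(4r^2-r^4)+\ell_2(S).
\]
Since $4r^2-r^4<0.782$, this piece misses $A$ by \eqref{onA}.
\end{proof}

We now return to $Y_k$. Put
\[
T_0=\tau+(q^2-1)z_0=\tau+(q-1)/\delta,\qquad T_n=R^n(T_0),\qquad \eta=X^3-2X^2-1 .
\]
Then $Y_k=z_0+Z_k(T_0)$. In the coordinate $t=T-(q^2-1)z_0$, the map $R$ is $t\mapsto(t+q-1)/(r^2\alpha)$. Since $\tau+q-1=-(1+q^2)=-(X-2)q$, it sends $\tau$ to $X^2(X-2)\tau$. Therefore
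\begin{equation}\label{orbit}
T_{n+1}-T_n=\eta\,\tau\,(r^2\alpha)^{-n}\qquad(n\ge0).
\end{equation}
From $\tau=-X^2\ab^3$ we get $\ell_j(\tau)=-(X^2-1)u_{j+3}$ and $\ell_j(T_0)=\ell_j(\tau)+Xu_{j+2}-u_j$. Together with \eqref{orbit}, this yields
\begin{align*}
\ell_{-1}(T_0)&=1+2X-X^2,\qquad\qquad \ell_0(T_0)=1+2X-X^2-r,\\
\ell_2(T_0)&=1-(X-2)^2-3r+r^2,\\
\ell_0(T_1)&=X\bigl[1-(X^2-1)(X-1)(X-2)\bigr],\\
\ell_2(T_1)&=X-3+(X^2-1)(X-2)(3X-X^2-1),\\
\ell_0(T_2)&=X\bigl[1-(X^2-1)(X-2)(X^4-2X^3-1)\bigr],\\
\ell_1(T_2)&=X-2-X(X^2-1)\bigl[(X-2)^2+\eta\,(X^2-3X+1)\bigr].
\end{align*}

\begin{lemma}\label{start}
Let $2.2055\le X\le2.247$. Then $T_0\in\Omega$. If $Y_\infty\ne\emptyset$, then $D_\infty$ is not a simple arc.
\end{lemma}

\begin{proof}
Here $0.445<r<0.454$, and the formulas above give $\ell_0(T_0)<0.094$, $\ell_{-1}(T_0)<0.547$ and $\ell_2(T_0)<-0.178$. By Lemma \ref{reduce} (iv), $Y_\infty\subset K_{22111}\subset K_2$, so Proposition \ref{key} (iii) applies.
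\end{proof}

The proofs of Theorems \ref{T1} and \ref{T2} use five more points:
\[
S_1=\Phi_1(T_2),\quad S_2=\Phi_2(S_1),\quad S_3=\Phi_1(S_2),\quad S_4=\Psi(S_3),\quad S_5=\Phi_2(S_4).
\]
Define
\begin{equation}\label{gh}
g=\ell_1(S_2)=X^4\ell_1(T_2)+X-r,\qquad h=\ell_0(S_2)=X^4\ell_0(T_2).
\end{equation}
From $\ell_j(\Psi(T))=X\ell_{j-1}(T)+Xu_{j+4}-ru_j$ and $\ell_{-1}=X(\ell_0-\ell_1)$ we obtain
\begin{align}
G:=\ell_1(S_4)&=X^3h+X-3,& F:=\ell_0(S_4)&=X^4(h-g)+X-2,\label{GF}\\
\ell_1(S_5)&=X^2G+X-r,&\ell_0(S_5)&=X^2F.\label{S5}
\end{align}
All of these are explicit Laurent polynomials in $X$.

\section{Proof of Theorem \ref{T1}}

Put $X_1=2.2080187$, which corresponds to $\theta=95.97009\ldots^\circ$. By the result quoted from \cite{AKW}, we may assume $r\ge0.43$. By Proposition \ref{key} (i), it suffices to show that $T_0$ is free.

\medskip\noindent{\bf The case $X\ge2.247$.}
The function $\ell_0(T_0)$ is decreasing in $X$ and equals $-0.00004\ldots$ at $2.247$. Hence $T_0$ is free.

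\medskip\noindent{\bf The case $2.213\le X\le2.247$.}
By Lemma \ref{start}, $T_0$ reduces to $T_1$. The product $(X^2-1)(X-1)(X-2)$ is increasing and equals $1.006\ldots$ at $2.213$. Hence $\ell_0(T_1)<0$, and $T_1$ is free.

\medskip\noindent{\bf The case $2.2081\le X\le2.213$.}
On the whole interval $[2.208,2.213]$ we have $\eta>0$. So \eqref{orbit} gives $\ell_j(T_1)<\ell_j(T_0)$ for $j=-1,0$. Moreover
\[
\ell_2(T_1)<-0.787+0.8302\cdot0.7488<-0.165 .
\]
Thus $T_0,T_1\in\Omega$, and $T_0$ is free if $T_2$ is. The product $(X^2-1)(X-2)(X^4-2X^3-1)$ is increasing and equals $1.0004\ldots$ at $2.2081$. Hence $\ell_0(T_2)<0$ in the present case.

\medskip\noindent{\bf The case $X_1\le X\le2.2081$.}
As just shown, it suffices to prove that $T_2$ is free. Evaluating \eqref{gh} gives
\begin{align*}
g(X_1)&=0.05533665\ldots,& g'(X_1)&=804.9\ldots,\\
h(X_1)&=0.04996075\ldots,& h'(X_1)&=-895.8\ldots,
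\end{align*}
and $|g''|,|h''|<2\cdot10^4$ on $[X_1,2.2081]$. The length of this interval is less than $10^{-4}$. Hence, on it,
\begin{equation}\label{der}
800<g'<810,\qquad -900<h'<-890,\qquad h<0.05<g<0.13 .
\end{equation}
If $h<0$, then $T_2$ is free, so let $h\ge0$. We apply Lemma \ref{reduce} four times.
\begin{itemize}
\item We have $\ell_0(T_2)=r^4h<0.003$ and $\ell_{-1}(T_2)=r^3(h-g+X-r)<0.17$. By (i), $T_2$ reduces to $S_1$.
\item We have $0\le\ell_0(S_1)=r^2h<0.011$, and so $\ell_2(S_1)\le\ell_1(S_1)=r^2(g-X+r)<-0.33$. By (ii), $S_1$ reduces to $S_2$.
\item We have $\ell_0(S_2)=h<0.05$ and $\ell_{-1}(S_2)=X(h-g)<0$. By (i), $S_2$ reduces to $S_3$.
\item We have $\ell_0(S_3)=X^2h<0.25$ and $\ell_{-1}(S_3)<0$. By (iii), $S_3$ reduces to $S_4$.
\end{itemize}
By \eqref{GF}, $G(X_1)=-0.25416\ldots$ and $F(X_1)=0.08023\ldots$. With $\Delta=X-X_1$, \eqref{GF} and \eqref{der} give
\begin{align*}
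-0.2542-9700\Delta&\le G\le-0.2541-9500\Delta,\\
0.0802-41000\Delta&\le F\le0.0803-40000\Delta .
\end{align*}
If $F<0$, then $S_4$ is free. Otherwise $\Delta<2.01\cdot10^{-6}$ and $0\le F\le0.0803$, and
\[
\ell_2(S_4)=G-rF\le G-0.45F\le-0.29+8950\Delta<-0.27 .
\]
By Lemma \ref{reduce} (ii), $S_4$ reduces to $S_5$. Furthermore $G-1.28F\ge-0.357$, so \eqref{S5} yields
\[
\ell_1(S_5)-1.28\,\ell_0(S_5)\ge-4.876\cdot0.357+1.755>0 .
\]
On our interval $u_5<0$ and $u_6/u_5<1.28$. Since $\ell_0(S_5)\ge0$, we get $u_6\ell_0(S_5)-u_5\ell_1(S_5)>0$. Hence $S_5$ is free by Lemma \ref{free}, and therefore so is $T_2$. \qed

\section{Proof of Theorem \ref{T2}}

We first give a criterion for intersection that is stable under perturbation. By \eqref{down},
\[
\psi(z):=\ell_0(z/q^3)=X^3\bigl(u_7\ell_0(z)-u_6\ell_1(z)\bigr).
\]
For $2.205\le X\le2.209$ the number $q^3$ is not real, so $(\ell_0,\psi)$ is a system of linear coordinates on ${\bf C}$.

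\begin{lemma}\label{cross}
Let $2.205\le X\le2.209$. If $-1.25<\ell_0(p)<-1$ and $0.2<\psi(p)<0.6$, then $D_k\cap(p-q^3D_k)\ne\emptyset$ for $4\le k\le\infty$.
\end{lemma}

\begin{proof}
The points $0$, $1$, $\alpha^4$ and $f_2(\alpha^3)=1-r\alpha^2$ belong to $D_k$. In the given range,
\[
\psi(1)=-\delta X^3u_6>1.66,\qquad \psi(\alpha^4)=-\delta X^3u_{10}<-0.3,\qquad \delta u_4>0.07,
\]
where $u_{10}=1-8r+21r^2-20r^3+5r^4$. The curve $D_k$ lies in the strip $-1\le\ell_0\le r$, and it joins the two sides of the strip $-0.26\le\psi\le1.6$.

Since $\psi(p-q^3z)=\psi(p)-\ell_0(z)$, the curve $p-q^3D_k$ lies in the second strip. It joins the two sides of the first strip, because $\ell_0(p)<-1$ and
\[
\ell_0\bigl(p-q^3(1-r\alpha^2)\bigr)=\ell_0(p)-\delta X^3u_6+\delta u_4>0.48>r .
\]
Thus the two curves contain paths in a parallelogram that join its two different pairs of opposite sides. Such paths meet.
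\end{proof}

Let $X=2.208017$. Formulas \eqref{gh}--\eqref{S5} give
\begin{align*}
g&=0.05396830\ldots,& h&=0.05148369\ldots,\\
\ell_1(S_5)&=0.595914\ldots,& \ell_0(S_5)&=0.726233\ldots.
\end{align*}
Consider $A$ and $B$ for $T=S_5$. Take the piece $v=22122111$ of $A$ and the piece $w=22221112$ of $B$, where
\[
f_v(z)=\alpha+r^2+r^4z,\qquad f_w(z)=\alpha+(r+r^3)\ab-r^4qz .
\]
These pieces are the images, under one similitude, of $D_{k-8}$ and $p-q^3D_{k-8}$, with
\[
p=X^4\bigl[S_5-r^2(q^2-1)z_0+(r+r^3)q^2\ab-r^2\bigr].
\]
We have
\[
\ell_j(p)=X^4\bigl[\ell_j(S_5)-ru_{j+2}+r^4u_j+(X-r^3)u_{j+5}\bigr],
\]
and hence
\[
\ell_0(p)=-1.2237\ldots,\qquad \ell_1(p)=-0.5909\ldots,\qquad \psi(p)=0.420\ldots.
\]
By Lemma \ref{cross}, $Z_k(S_5)\ne\emptyset$ for $12\le k\le\infty$.

The words leading from $T_0$ to $S_5$ have total length $5+5+4+4+4+3+4=29$. Since the set \eqref{sub} is always contained in $Z_k(T)$, we obtain $Y_k\ne\emptyset$ for $41\le k\le\infty$. Proposition \ref{key} (ii) and Lemma \ref{start} complete the proof. \qed

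\section{Proof of Theorem \ref{T3}}

Put $\mu=r^2\alpha$. A star marks the value of a quantity at $X=X_*$.

(i) At $X_*$ we have $\eta=0$, so $R(T_0)=T_0$ by \eqref{orbit}. By Lemma \ref{start}, $T_0$ reduces to itself. Hence $Z_k(T_0)$ is empty for $k<5$, and is similar to $Z_{k-5}(T_0)$ for $k\ge5$. Thus $Y_k=\emptyset$ for all finite $k$.

For $k=\infty$, the contraction $z\mapsto\mu z+d_{22111}$ maps $A$ and $B$ onto their pieces $22111$. Its fixed point therefore belongs to both, and $Y_\infty\ne\emptyset$. Now apply Proposition \ref{key} (i) and Lemma \ref{start}.

(ii) Let $P=P(X)$ be the fixed point of $R$. It is continuous in $X$, and $P_*=T_0(X_*)$. By \eqref{orbit},
\begin{equation}\label{spiral}
T_n-P=\eta\,c\,\mu^{-n},\qquad c=\frac{\tau\mu}{1-\mu}\ne0 .
\end{equation}
We claim that, for any $\zeta\in{\bf C}\setminus\{0\}$ and either side of $X_*$, there are integers $n\to\infty$ and parameters $X^{(n)}\to X_*$ on that side such that
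\begin{equation}\label{target}
T_n(X^{(n)})\longrightarrow P_*+\zeta .
\end{equation}
Indeed, $\eta'(X_*)\ne0$. Choose a real number $\lambda$ of the required sign with $|\lambda\,\eta'(X_*)\,c_*|=|\zeta|$, and put $X^{(n)}=X_*+\lambda|\mu_*|^n$. Then $(\mu(X^{(n)})/\mu_*)^n\to1$, so at these parameters
\[
T_n-P=\bigl(\lambda\,\eta'(X_*)\,c_*+o(1)\bigr)e^{in\xi_*}.
\]
The polynomial $X^3-2X^2-1$ is irreducible over ${\bf Q}$ and has discriminant $-59$. Hence $X_*=2+2\cos2\xi_*$ has non-real conjugates, and $\xi_*/\pi$ is irrational. Passing to a subsequence gives \eqref{target}.

\medskip\noindent{\bf Windows without self-intersection.}
Take $\zeta=-0.06\,i$. At $X_*$ we have
\[
\ell_{-1}(P)=0.546\ldots,\quad \ell_0(P)=0.0932\ldots,\quad \ell_2(P)=-0.196\ldots,\quad |\mu|=0.138\ldots,
\]
and $|\ell_j(z)|\le Cr^{j/2}|z|$ with $C=\delta/\Im\ab=1.761\ldots$. Thus, for $X$ near $X_*$, the closed disc with centre $P$ and radius $0.0085$ lies in the interior of $\Omega$.

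Let $n$ be a large member of the sequence in \eqref{target}, and let $X=X^{(n)}$. By \eqref{spiral},
\[
|T_j-P|\le|\mu|\,|T_n-P|<0.0085\qquad(0\le j<n).
\]
Hence $T_0,\dots,T_{n-1}$ lie in the interior of $\Omega$. On the other hand, $\ell_0(T_n)<0$, because $\ell_0(P_*+\zeta)=\ell_0(P_*)-0.06\,C<-0.01$. These finitely many strict inequalities persist on an open interval around $X^{(n)}$. On that interval $T_0$ is free by Lemmas \ref{free} and \ref{reduce} (iv), and Proposition \ref{key} (i) applies.

\medskip\noindent{\bf Windows with self-intersection.}
For any $T$, the piece $1$ of $A$ and the piece $2$ of $B$ are the images, under one similitude, of $D_{k-1}$ and $p-q^3D_{k-1}$, with
\[
p=\bigl(T+q^2+(1-q^2)z_0\bigr)/\alpha .
\]
At $X_*$, the $T$ for which this $p$ satisfies the hypotheses of Lemma \ref{cross} form a non-empty open set. Choose $\zeta\ne0$ such that $P_*+\zeta$ lies in this set. By \eqref{target}, for large $n$ in the sequence the hypotheses hold for $T=T_n$ on an open interval around $X^{(n)}$. On that interval $Z_k(T_n)\ne\emptyset$ for $5\le k\le\infty$, and so $Y_k\ne\emptyset$ for $5n+5\le k\le\infty$. Proposition \ref{key} (ii) and Lemma \ref{start} complete the proof. \qed

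\section{Future Problems}

\begin{enumerate}
\item[(i)] Theorems \ref{T1} and \ref{T2} place the critical angles for the broken lines and for the limit curve in one interval of length less than $0.00006^\circ$. Are the two angles equal? Is $\cos\theta_c$ algebraic?
\item[(ii)] What is the infimum of the angles at which no Dragon curve of finite order is self-intersective? By \cite{Alb} and Theorem \ref{T3}, it is at least $95.126^\circ$ and less than $\theta_*$.
\item[(iii)] A connected planar self-similar set whose pieces meet in finite sets satisfies the open set condition (Bandt--Rao \cite{BR}). Hence $\{f_1,f_2\}$ satisfies it in the range of Theorem \ref{T1} and in the windows without self-intersection constructed above. Does it hold at $\theta_*$, where $f_1(D_\infty)\cap f_2(D_\infty)$ is infinite?
\end{enumerate}

\end{document}
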